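\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\q{\mathbf q}
\def\dd{\mathbf d}
\def\ee{\mathbf e}
\def\HH{\mathcal H}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A Borg--Marchenko theorem at a single energy]
{A Borg--Marchenko theorem at a single energy for semi-linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the inverse boundary problem for $-u''+q(x)u+a(x)u^p=0$ on an
interval, with $p>1$. Each order of linearization of this equation supplies only
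finitely many numbers. We prove that the Dirichlet-to-Neumann map at one end
point nevertheless determines smooth coefficients $q$ and $a>0$ up to a Liouville
transformation, provided that the linear part is positive. Thus the amplitude can
take the place of the spectral parameter in the Borg--Marchenko theorem. For
integer $p$ and data at both end points, no spectral condition is needed. The
proof continues the data to complex solutions that are almost singular at a
chosen interior point. The imaginary part of a weighted integral then gives a
Volterra inequality for the difference of two potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L>0$ and $p>1$, and let $q$ and $a$ be unknown real-valued functions on
$[0,L]$. Throughout the paper we assume that
\begin{itemize}
\item[(i)] $q,a\in C^\infty([0,L])$,
\item[(ii)] $a(x)>0$ for all $x\in[0,L]$.
\end{itemize}
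Our subject is the equation
\begin{equation}\label{eq}
-u''+q(x)u+a(x)u^p=0,
\end{equation}
where $u^p$ means $|u|^{p-1}u$ if $p$ is not an integer. When measurements are
made at only one end point, we also require that
\begin{itemize}
\item[(iii)] the first Dirichlet eigenvalue of $-d^2/dx^2+q$ on $[0,L]$ is
positive.
\end{itemize}
Under these conditions, for each $s>0$ there is exactly one non-negative solution
of \eqref{eq} with $u(0)=s$ and $u(L)=0$, see Section~\ref{sec_direct}. The
Dirichlet-to-Neumann map at the left end point is the scalar function
\[
\Lambda(s)=-u'(0),\qquad s>0 .
\]

\begin{question}\label{ques}
Do the boundary data of \eqref{eq} determine the coefficients $q$ and $a$?
\end{question}

For the linear equation, $a\equiv0$, the answer is clearly negative. In that case
$\Lambda(s)=-m(0)s$, where $m(z)$ is the Weyl function of $-d^2/dx^2+q$, so the
data reduce to one number. The theorem of Borg \cite{Borg} and Marchenko
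\cite{Mar} recovers $q$ from $m(z)$ as a function of the energy $z$. In
Question~\ref{ques} the energy is fixed and only the amplitude varies.

The non-linear problem has one evident gauge. Let $\phi:[0,L_1]\to[0,L_2]$ be an
increasing diffeomorphism and put $\mu=(\phi')^{-1/2}$. The Liouville
transformation $u_1=\mu\,(u_2\circ\phi)$ takes solutions for $(q_2,a_2)$ to
solutions for
\begin{equation}\label{gauge}
q_1=\mu''/\mu+(\phi')^2\,q_2\circ\phi,\qquad
a_1=(\phi')^{(p+3)/2}\,a_2\circ\phi .
\end{equation}

\begin{definition}\label{def_equiv}
The triples $(L_1,q_1,a_1)$ and $(L_2,q_2,a_2)$ are equivalent if \eqref{gauge}
holds for some $\phi$ with $\phi'(0)=1$ and $\phi''(0)=0$.
\end{definition}

Such a transformation preserves Cauchy data at $x=0$. The gauge disappears once
either coefficient is known. Indeed, if $a_1=a_2$ or $q_1=q_2$ on the common
interval, then the corresponding identity in \eqref{gauge} is an ordinary
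differential equation for $\phi$, of order one or three. It is solved by the
identity map, with the same initial values.

\subsection{Main results}

Our first theorem says that there is no other obstruction. The exponent $p$ is
fixed and known.

\begin{theorem}\label{t1}
Let $p>1$ and let $(L_j,q_j,a_j)$, $j=1,2$, satisfy {\rm(i)--(iii)}. Then
$\Lambda_1=\Lambda_2$ on a non-empty open subinterval of $(0,\infty)$ if and only
if the two triples are equivalent. If $p$ is an integer, this happens if and only
if $\Lambda_1$ and $\Lambda_2$ have the same derivatives of all orders at $s=0$.
\end{theorem}

For example, the function $\Lambda$ of the equation $-u''+qu+u^3=0$ determines
$L$ and $q$, and that of the Emden--Fowler equation $u''=a(x)u^p$ determines $L$
and $a$.

The proof starts from the observation that as $s\to\infty$, a singularity of the
solution reaches the point $x=0$ from outside. We continue the data to complex
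amplitudes and move the singularity further, along the interval and just off the
real axis. This gives a local uniqueness result, Proposition~\ref{prop_local},
which is then applied layer by layer.

The second theorem removes condition (iii) when both end points are accessible.
For small $\dd\in\R^2$, let $T(\dd)=(u(0),u'(0))$, where $u$ solves \eqref{eq}
with $(u(L),u'(L))=\dd$. If zero is not a Dirichlet eigenvalue, knowing $T$ near
the origin is the same as knowing the full Dirichlet-to-Neumann map for small
solutions.

\begin{theorem}\label{t2}
Let $p\ge2$ be an integer and let $(L_j,q_j,a_j)$, $j=1,2$, satisfy
{\rm(i)--(ii)}. Then $T_1$ and $T_2$ have the same Taylor series at the origin if
and only if the triples are equivalent through a map $\phi$ that also satisfies
$\phi'(L_1)=1$ and $\phi''(L_1)=0$.
\end{theorem}

Here one may take $q=V-E$ with any real energy $E$. For $p=3$, the theorem says
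that small waves of a single frequency determine the potential $V$ of a layered
Kerr slab whose non-linear coefficient is known.

For integer $p$, both theorems also apply to small solutions when $a_1$ and $a_2$
are negative, see Section~\ref{sec_lin}. We do not treat coefficients $a$ with
zeros, and we do not know if (iii) can be dropped from Theorem~\ref{t1}. Some
restriction on the form of the non-linearity is necessary, see
Remark~\ref{rmk_general}.

\subsection{Previous literature}

Inverse boundary problems for semi-linear elliptic equations are well developed
in dimensions two and higher. The first global results, by Isakov and Sylvester
\cite{IS} and by Isakov and Nachman \cite{IN}, reduce the problem to a linear one.
Multiple-fold linearization was introduced for wave equations by Kurylev, Lassas
and Uhlmann \cite{KLU}. It was brought to elliptic equations by Feizmohammadi and
Oksanen \cite{FO} and by Lassas, Liimatainen, Lin and Salo \cite{LLLS}. Later
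work covers partial data \cite{KU}, fractional powers \cite{LLST}, observations
at one boundary point \cite{ST} and general non-linearities \cite{JNS}. For the
linear problem, uniqueness of smooth metrics in dimensions three and higher has
recently been announced in \cite{OAI}.

These results rely on an infinite-dimensional supply of solutions to the
linearized equation, typically through the density of their products. On an
interval, the products of $n$ solutions span a space of dimension $n+1$. Hence no
finite order of linearization determines a coefficient.

In dimension one, the linear theory depends on the spectral parameter. This
includes the local form of the Borg--Marchenko theorem due to Simon \cite{Simon}
and to Gesztesy and Simon \cite{GS}. Weder \cite{Weder} recovers the potential and
the non-linearity of a time-dependent Schr\"odinger equation from a scattering
operator that contains all energies. Inverse bifurcation problems, as in
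\cite{Kam,Zh}, use a varying eigenvalue to find a non-linearity that is
independent of $x$. The closest fixed-energy results that we know are those of
Brander and Winterrose \cite{BW} and Brander and Siltakoski \cite{BS} for the
one-dimensional $p(x)$-Laplacian. There the amplitude does give infinitely many
pieces of information, but the data are invariant under rearrangements of the
interval. To our knowledge, Question~\ref{ques} has been open, even for $p=3$ and
constant $a$.

Several ingredients of our proof are known. The normal form in
Lemma~\ref{lem_normal} is a truncated Painlev\'e expansion \cite{ARS}, of the kind
used in Fuchsian reduction \cite{Kich} and in the study of movable algebraic
singularities \cite{FH}. Weyl functions based at interior points are used in
\cite{Simon}. Recovering point values from the imaginary part of an integral with
an almost singular weight goes back to the Stieltjes inversion formula. It is
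used for a linear transform along one geodesic in \cite[Section 3]{FO}. In our
problem the weight and the position of its singularity depend on the unknown
potential, and the main task is to control this dependence.

\subsection{Outline}

Section~\ref{sec_prelim} treats the direct problem and normalizes the coefficient
$a$. Section~\ref{sec_sing} describes real and complex solutions near a
singularity. Local uniqueness is proved in Section~\ref{sec_local}.
Theorems~\ref{t1} and \ref{t2} are deduced in Sections~\ref{sec_t1} and
\ref{sec_t2}.

\section{Preliminaries}\label{sec_prelim}

We write
\[
\alpha=\frac2{p-1},\qquad \kappa=\alpha(\alpha+1),\qquad f(x,u)=q(x)u+a(x)u^p .
\]
The letter $K$ denotes a positive constant that may change from line to line.

\subsection{Direct problem}\label{sec_direct}

Fix $M>0$ so that $f$ is positive and strictly increasing in $u$ for $u\ge M$. A
solution of \eqref{eq} can be continued for as long as it stays bounded. We say
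that a real solution on $(x_0,x_1]$ \emph{blows up at} $x_0$ if it is unbounded
above. Two elementary facts will be used repeatedly.

\smallskip
(a) If $u>M$ and $u'<0$ at some point, then $u$ is convex and decreasing to the
left of that point. Hence a solution that blows up at $x_0$ has $u'<0$ near $x_0$
and tends to $+\infty$ there. Moreover, if $u_n$ are solutions on $[x_0,x_1]$
whose Cauchy data at $x_1$ converge to those of such a solution, then
$u_n(x_0)\to+\infty$.

\smallskip
(b) Every real solution on $[x_0,x_1]$ satisfies the Keller--Osserman bound
\cite{Kel,Oss}
\[
u(x)\le U(x):=K\big((x-x_0)^{-\alpha}+(x_1-x)^{-\alpha}\big).
\]
Indeed, for large $K$ we have $U\ge M$ and $U''\le\kappa K^{1-p}U^p\le f(x,U)$,
so $u-U$ cannot have a positive maximum.

\smallskip
By Sturm theory, (iii) is equivalent to the existence of a solution $\psi>0$ of
$\psi''=q\psi$ on $[0,L]$. For $\beta>0$, let $u(\cdot,\beta)$ be the maximal
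solution of \eqref{eq} with $u(L)=0$ and $u'(L)=-\beta$.

\begin{proposition}\label{prop_direct}
Assume {\rm(i)--(iii)}. Wherever they are defined with $x<L$, the functions
$u/\psi$ and $\partial_\beta u/\psi$ are positive and decreasing in $x$, and
$(u,u')$ is analytic in $\beta$. For each $x_0\in[0,L)$ there is
$\beta_*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item The solution exists on $[x_0,L]$ if and only if $\beta<\beta_*$.
\item The map $\beta\mapsto u(x_0,\beta)$ is an increasing analytic
diffeomorphism of $(0,\beta_*)$ onto $(0,\infty)$.
\item The solution $u(\cdot,\beta_*)$ exists on $(x_0,L]$ and blows up at $x_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $v''=(q+c)v$ with $c\ge0$, and that $v(L)=0>v'(L)$. Then
$\chi=v/\psi$ satisfies
\begin{equation}\label{mono}
(\psi^2\chi')'=c\,\psi^2\chi .
\end{equation}
Thus $\chi>0$ and $\psi^2\chi'\le\psi(L)v'(L)$ for $x<L$. Applied to $u$, this
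shows that $u$ stays positive and that $u\ge\beta(L-x)/K$. It also applies to
$\partial_\beta u$, and to $u(\cdot,\beta)-u(\cdot,\beta')$ when $\beta>\beta'$.

Since $u>0$ for $x<L$, analyticity only has to be checked near $L$. Writing
$u=(L-x)v$, we have
\[
v(x)=\beta+\int_x^L\frac{s-x}{L-x}
\Big(q(s)(L-s)v(s)+a(s)(L-s)^pv(s)^p\Big)\,ds .
\]
On a short interval, the right-hand side is a holomorphic contraction in a
complex neighborhood of any positive constant. So $v$ is analytic in $\beta$.

By monotonicity and continuous dependence, the values of $\beta$ for which the
solution exists on $[x_0,L]$ form an interval $(0,\beta_*)$, and
$u(x_0,\beta)\to0$ as $\beta\to0$. The lower bound for $u$ and (b) give
$\beta_*<\infty$. The bound (b) passes to the limit $\beta=\beta_*$, so this
solution exists on $(x_0,L]$. It does not extend to $x_0$, which proves (3).
Finally, $u(x_0,\beta)\to\infty$ as $\beta\uparrow\beta_*$ by (a).
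\end{proof}

The relation $\Lambda^{x_0}(u(x_0,\beta))=-u'(x_0,\beta)$ therefore defines an
analytic function $\Lambda^{x_0}$ on $(0,\infty)$, and $\Lambda=\Lambda^0$.

\begin{remark}\label{rmk_general}
The graphs of the functions $u(\cdot,\beta)$ foliate $(0,L)\times(0,\infty)$.
Move them by a non-trivial, compactly supported diffeomorphism of the form
$(x,u)\mapsto(x,\Phi(x,u))$. The new graphs solve $u''=\tilde f(x,u)$ for a
smooth $\tilde f\neq f$, and they have the same boundary data. So $\Lambda$ does
not determine a general function $f$.
\end{remark}

\subsection{Multiple-fold linearization}\label{sec_lin}

Let $p$ be an integer. Then solutions depend holomorphically on small complex
Cauchy data, so $T$ is holomorphic near $0\in\C^2$. Under (iii) we have
$\partial_\beta u(0,0)>0$, so $\Lambda$ extends holomorphically to a neighborhood
of $s=0$. Consequently, the linearizations of all orders at the zero solution
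determine $T$ near the origin, and they determine $\Lambda$ on all of
$(0,\infty)$.

The substitution $u\mapsto e^{i\pi/(p-1)}u$ changes $a$ to $-a$ and conjugates
these holomorphic germs by a rotation. This reduces the case $a<0$ to the case
$a>0$.

\subsection{Reduction to the case $a\equiv\kappa$}\label{sec_red}

Let $\theta(x)=\int_0^x(a/\kappa)^{2/(p+3)}\,ds$ and $\mu=(\theta')^{-1/2}$. By
\eqref{gauge}, the substitution $u=\mu\,(\tilde u\circ\theta)$ turns \eqref{eq}
into the \emph{normalized equation}
\begin{equation}\label{normalized}
\tilde u''=\tilde q\,\tilde u+\kappa\,\tilde u^p
\qquad\text{on }[0,\tilde L],\quad \tilde L=\theta(L).
\end{equation}
Condition (iii) is preserved, since positive solutions of the linear equation
remain positive. The Cauchy data are related by
\begin{equation}\label{data}
\begin{pmatrix}u(0)\\u'(0)\end{pmatrix}
=G\begin{pmatrix}\tilde u(0)\\ \tilde u'(0)\end{pmatrix},\qquad
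G=\begin{pmatrix}\mu(0)&0\\ \mu'(0)&\mu(0)^{-1}\end{pmatrix}.
\end{equation}
If two triples have the same $G$, $\tilde L$ and $\tilde q$, then they are
equivalent through $\phi=\theta_2^{-1}\circ\theta_1$. In the next two sections we
work with \eqref{normalized} and omit the tildes.

\section{Solutions near a singularity}\label{sec_sing}

\subsection{A normal form}

For a positive solution put $u=y^{-\alpha}$, so that blow-up of $u$ corresponds
to a zero of $y$. Equation \eqref{normalized} becomes
\begin{equation}\label{yeq}
yy''=\frac\nu2\big((y')^2-1\big)-\frac q\alpha\,y^2,\qquad \nu=2\alpha+2 .
\end{equation}
This equation makes sense for complex $y\ne0$, whatever the value of $p$. Write
\[
\nu=k+\sigma,\qquad k\ge2\text{ an integer},\quad 0<\sigma\le1,
\]
and let $\q=(q,q',\dots,q^{(k-2)})$.

\begin{lemma}\label{lem_normal}
There are real polynomials $b_2,\dots,b_k,A,B,R_0$ and a constant $c_0\ne0$, all
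depending only on $p$, with the following property. Set
\[
b(x,y)=1+\sum_{i=2}^kb_i(\q(x))\,y^i,\qquad R=c_0\,q^{(k-1)}+R_0(\q).
\]
Then the substitution $y'=b(x,y)+y^kw$ turns \eqref{yeq} into the system
\begin{equation}\label{sys}
y'=1+y^2A(y,w,\q),\qquad w'=\sigma\frac{y'}{y}\,w+R+yB(y,w,\q).
\end{equation}
Each $b_i$ is a non-zero multiple of $q^{(i-2)}$ plus a polynomial in derivatives
of $q$ of lower order.
\end{lemma}

\begin{proof}
Consider the polynomial in $y$ given by
\[
\mathcal E=y(b_x+bb_y)-\tfrac\nu2(b^2-1)+\tfrac q\alpha y^2 .
\]
It is divisible by $y^2$. The coefficient of $y^2$ is $(2-\nu)b_2+q/\alpha$. For
$3\le i\le k$, the coefficient of $y^i$ is $(i-\nu)b_i+b_{i-1}'$ plus a quadratic
expression in $b_2,\dots,b_{i-2}$. As $k<\nu$, we can choose $b_2,\dots,b_k$ in
turn so that these coefficients vanish, and the $b_i$ then have the stated form.
Now $-y^{-k-1}\mathcal E$ is a polynomial in $y$. Its constant term, which we call
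$R$, is $-b_k'$ plus a polynomial in $\q$. Its other coefficients are polynomials
in $\q$.

With $m=y'-b(x,y)$, equation \eqref{yeq} reads
\begin{equation}\label{meq}
y\,m'=\Big(\nu y'-yb_y-\frac\nu2m\Big)m-\mathcal E .
\end{equation}
Substituting $m=y^kw$ gives
\[
w'=\sigma\frac{y'}yw-b_yw-\frac\nu2y^{k-1}w^2-y^{-k-1}\mathcal E .
\]
Since $k\ge2$ and $b_y$ is divisible by $y$, we obtain \eqref{sys}.
\end{proof}

For instance, if $p=3$ then $k=3$, $\sigma=1$ and $R=-q''/2$.

Powers and logarithms of complex numbers are always taken with
$-\pi/2<\arg y<3\pi/2$. Define
\[
\begin{aligned}
F(y)&=\frac{y^{1-\sigma}}{1-\sigma},&\quad \ell(s)&=1&&\text{if }\sigma<1,\\
F(y)&=\log y,& \ell(s)&=1+|\log s|\quad&&\text{if }\sigma=1 .
\end{aligned}
\]
Then $F'(y)=y^{-\sigma}$, and $|F(y)|\le K\ell(|y|)$ for $|y|\le1$. To a solution
of \eqref{sys} we attach the function
\begin{equation}\label{Hdef}
H=y^{-\sigma}w-R\,F(y).
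\end{equation}
The second equation in \eqref{sys} says that
$(y^{-\sigma}w)'=y^{-\sigma}(R+yB)$. Therefore
\begin{equation}\label{Heq}
H'=-R'F(y)+y^{1-\sigma}(B-RyA).
\end{equation}

\begin{lemma}\label{lem_real}
If $u$ blows up at $0$, then $y/x\to1$ and $w\to0$ as $x\downarrow0$.
\end{lemma}

\begin{proof}
Near zero we have $u'<0$ and $u''=(\kappa+o(1))u^p$. Multiplying by $u'$ and
integrating gives $(u')^2=(\alpha^2+o(1))u^{p+1}$. This means that $y'\to1$, so
$y/x\to1$ and $m\to0$. By \eqref{meq},
\[
m'=\frac{\nu+o(1)}{x}\,m+O(x^k).
\]
Fix $\gamma\in(k,\nu)$. Then $(x^{-\gamma}|m|)'\ge-Kx^{k-\gamma}$ almost
everywhere near zero, and $k-\gamma>-1$. Hence $m=O(x^\gamma)$ and
$w=O(x^{\gamma-k})$.
\end{proof}

\subsection{Estimates for complex solutions}

Let $S$ be the half-plane $\{\xi\in\C:\Re\xi+\Im\xi>0\}$. For $0\le t\le\eps$, we
call a solution of \eqref{sys} \emph{admissible on} $[t,\eps]$ if
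\[
y(x)\in S\ \text{ for all }x\in[t,\eps],\qquad
|y(\eps)|\le2\eps,\qquad |w(\eps)|\le1/10 .
\]

\begin{lemma}\label{lem_est}
There are $\eps_0,K>0$, depending only on $p$ and $q$, such that the following
holds for $\eps\le\eps_0$. Let $(y,w)$ be admissible on $[t,\eps]$ and put
$r(x)=|y(t)|+x-t$. Then on $[t,\eps]$
\begin{equation}\label{apriori}
|w|\le1,\qquad |y'-1|\le K\eps^2,\qquad r/3\le|y|\le2r,\qquad r\le5\eps .
\end{equation}
Let $(Y,W)$ be either a solution of the linearization of \eqref{sys} along
$(y,w)$, or the difference between $(y,w)$ and another admissible solution with
the same value of $y(t)$. Then
\begin{equation}\label{linest}
|Y|+r|W|+r^{-1}|Y'|\le K\big(|Y(\eps)|+\eps|W(\eps)|\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider an interval $[x_1,\eps]\subset[t,\eps]$ on which $|w|\le1$ and
$|y|\le4\eps$. There $|y'-1|\le K\eps^2$, which improves the second bound to
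$|y|\le7\eps/2$. For $\xi\in S$ and $\lambda\ge0$ we have
$|\xi+\lambda|\ge\cos(3\pi/8)(|\xi|+\lambda)$, and $\cos(3\pi/8)>1/3$. So for
small $\eps$,
\[
\tfrac13\big(|y(x)|+s-x\big)\le|y(s)|\le2\big(|y(x)|+s-x\big),
\qquad x_1\le x\le s\le\eps .
\]
In particular $|y(x)/y(s)|\le3$. Integrating the equation for $y^{-\sigma}w$ gives
$|w(x)|\le3|w(\eps)|+K\eps\le1/2$. By continuity we may take $x_1=t$, and
\eqref{apriori} follows.

In both cases of the second claim, \eqref{sys} and \eqref{apriori} give
\[
Y'=O(r)Y+O(r^2)W,\qquad
W'=\Big(\sigma\frac{y'}y+O(r)\Big)W+O(r^{-2})Y .
\]
Integrate the second equation backward from $\eps$, using $|y(x)/y(s)|\le3$
again. With $\|Y\|=\sup_{[t,\eps]}|Y|$ we obtain
$r|W|\le K(\eps|W(\eps)|+\|Y\|)$, and hence
$|Y'|\le Kr(\eps|W(\eps)|+\|Y\|)$. After integration, the term $K\eps^2\|Y\|$ can
be absorbed. This proves \eqref{linest}.
\end{proof}

\subsection{Blow-up families}

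\begin{definition}\label{def_family}
Real solutions $u(\cdot,\eta)$ of \eqref{normalized}, with $\eta$ near $0\in\R$,
form a blow-up family at $x_0$ if
\begin{itemize}
\item $u(\cdot,0)$ blows up at $x_0$, and $u(\cdot,\eta)$ extends to $x_0$ for
all small $\eta<0$;
\item at each $x>x_0$ close to $x_0$, the Cauchy data are analytic in $\eta$ near
$\eta=0$;
\item $\partial_\eta u(\cdot,0)$ is unbounded near $x_0$.
\end{itemize}
\end{definition}

We take $x_0=0$. The next proposition shows that along such a family, $H(t)$ is a
function of $y(t)$. This function extends to complex arguments and is almost real
near the origin.

\begin{proposition}\label{prop_weyl}
Given a blow-up family at $0$, there are $t_0,\eta_0,K>0$ and, for each
$t\in(0,t_0)$, a holomorphic function $\HH(t,\cdot)$ on
$S_0=\{\xi\in S:|\xi|<3t_0\}$, such that
\begin{equation}\label{almostreal}
|\HH(t,\xi)|\le K,\qquad |\Im\HH(t,\xi)|\le K|\xi|\,\ell(|\xi|).
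\end{equation}
For $-\eta_0\le\eta<0$, the solution $u(\cdot,\eta)$ is positive and decreasing on
$[0,t_0]$ and satisfies
\begin{equation}\label{graph}
H(t)=\HH(t,y(t)),\qquad 0<t<t_0 .
\end{equation}
Moreover, $y(0)\to0$ and $w(0)\to0$ as $\eta\uparrow0$.
\end{proposition}

\begin{proof}
Let $(y_*,w_*)$ be the solution with $\eta=0$, and let $(Y_*,W_*)$ be the
derivative of $(y,w)$ in $\eta$ at $\eta=0$. By Lemma~\ref{lem_real}, we can apply
Lemma~\ref{lem_est} with a fixed right end point and let $t\to0$. It follows that
$xW_*$ is bounded and $Y_*'=O(x)$. In particular $Y_*$ has a limit at zero.

We claim that this limit is not zero. Otherwise $Y_*=O(x^2)$, and the function
$v=\partial_\eta u(\cdot,0)=-\alpha y_*^{-\alpha-1}Y_*$ is $o(x^{-\alpha})$. It
solves $v''=cv$, where $c=q+p\kappa y_*^{-2}>\kappa x^{-2}$ on some interval
$(0,x_1]$. Since $(x^{-\alpha})''=\kappa x^{-2}x^{-\alpha}$, the maximum principle
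gives $|v|\le|v(x_1)|+\delta x^{-\alpha}$ for every $\delta>0$. So $v$ is bounded,
contrary to Definition~\ref{def_family}.

Consequently there is $K_0$ such that $Y_*(\eps)\ne0$ and
$\eps|W_*(\eps)/Y_*(\eps)|<K_0$ for all small $\eps$. Fix $\eps\le\eps_0$ so small
that $u(\eps,0)>M$, $u'(\eps,0)<0$, $|w_*(\eps)|<1/10$, and $3x/4<y_*<5x/4$ on
$(0,\eps]$. We also require $5K\eps^2(1+K_0)\le1/2$, with $K$ from
Lemma~\ref{lem_est}. From now on constants may depend on $\eps$.

We can use $\zeta=y(\eps)-y_*(\eps)$ as the parameter in place of $\eta$. Then
$w(\eps)=g(\zeta)$, where $g$ is real for real $\zeta$ and holomorphic in a disc
$|\zeta|<\rho$. We take $\rho\le\eps/4$ so small that $|g|\le1/10$ and
$\eps|g'|\le K_0$ in this disc. For complex $\zeta$ in the disc, solve \eqref{sys}
backward from
\[
y(\eps)=y_*(\eps)+\zeta,\qquad w(\eps)=g(\zeta).
\]

Put $t_0=\rho/24$ and fix $t\in(0,t_0)$. Let $\mathcal U$ be the set of $\zeta$
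for which this solution is admissible on $[t,\eps]$. It is open and contains
zero. The function $\Psi(\zeta)=y(t)$ is holomorphic on $\mathcal U$. By
\eqref{linest} and the choice of $\eps$,
\begin{equation}\label{zetader}
|\partial_\zeta y-1|\le1/2,\qquad |\partial_\zeta w|\le K/r
\qquad\text{on }[t,\eps].
\end{equation}
If two different parameters had the same image under $\Psi$, the first bound
would hold for the corresponding difference quotient of $y$. This is impossible,
as that quotient vanishes at $t$. So $\Psi$ is injective.

Next we show that $S_0\subset\Psi(\mathcal U)$. Join $\Psi(0)=y_*(t)$ to a given
$\xi\in S_0$ by a segment. The segment lies in $S_0$ and has length at most
$6t_0$. By \eqref{zetader}, any initial part of it that is contained in the open
set $\Psi(\mathcal U)$ has its preimage in $|\zeta|\le12t_0=\rho/2$. Suppose that
along such a part $\zeta_n\to\zeta$ and $\Psi(\zeta_n)\to\xi'\in S_0$. By
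\eqref{apriori}, the solutions remain in a compact subset of $\{y\ne0\}$, so they
converge on $[t,\eps]$ to the solution with parameter $\zeta$. The limit has
$y(t)=\xi'\in S$ and $y'\in S$, and therefore $y\in S$ throughout. Thus
$\zeta\in\mathcal U$, and the whole segment lies in $\Psi(\mathcal U)$.

Define $\HH(t,\xi)$ as the value of $H(t)$ for $\zeta=\Psi^{-1}(\xi)$. Integrating
\eqref{Heq} and using \eqref{apriori} and \eqref{zetader}, we find
\[
|H(t)|\le K+K\int_t^\eps\ell(r)\,dx\le K,\qquad
|\partial_\zeta H(t)|\le K+K\int_t^\eps r^{-\sigma}dx\le K\ell(|\xi|).
\]
Hence $|\partial_\xi\HH|\le K\ell(|\xi|)$. The function $\HH(t,\cdot)$ is real on
the real axis near $y_*(t)$, and so on all of $(0,3t_0)$. Integration along the
circular arc from $|\xi|$ to $\xi$ now gives \eqref{almostreal}.

Finally, let $\eta<0$ be small. By (a) in Section~\ref{sec_direct}, $y$ is positive
and increasing on $[0,\eps]$. So the solution is admissible there, and
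$y(t)\le y(t_0)<3t_0$ for $t<t_0$. This gives \eqref{graph}. Also $y(0)\to0$ by
(a). Letting $t\to0$ in \eqref{graph} gives $|H(0)|\le K$, and then $w(0)\to0$ by
\eqref{Hdef}.
\end{proof}

In particular $y'(0)=1+O(y(0)^2)$ as $\eta\uparrow0$, which means that
$-u'(0)=\alpha u(0)^{(p+1)/2}+o(u(0))$. Let us undo the normalization by means of
\eqref{data}. The corresponding solutions of \eqref{eq} have $s=u(0)\to\infty$ and
\begin{equation}\label{asym}
-u'(0)=\alpha\,\mu(0)^{-(p+3)/2}s^{(p+1)/2}-\frac{\mu'(0)}{\mu(0)}\,s+o(s).
\end{equation}
Thus their Cauchy data determine the matrix $G$.

\section{Local uniqueness}\label{sec_local}

\begin{proposition}\label{prop_local}
For $j=1,2$, let $u_j(\cdot,\eta)$ be a blow-up family at $x_0$ for the normalized
equation with potential $q_j$. Suppose that for all small $\eta<0$, the solutions
$u_1(\cdot,\eta)$ and $u_2(\cdot,\tau(\eta))$ have the same Cauchy data at $x_0$,
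where $\tau(\eta)<0$ and $\tau(\eta)\to0$ as $\eta\uparrow0$. Then $q_1=q_2$ on
$[x_0,x_0+\delta]$ for some $\delta>0$.
\end{proposition}

Here is the idea, with $x_0=0$. We continue the two families to complex solutions
with $y_j\approx x-t+ih$. By \eqref{almostreal}, both numbers $H_j(t)$ are almost
real. Their difference is essentially an integral of $R_1-R_2$ over $[0,t]$
against the weight $(x-t+ih)^{-\sigma}$, which is not real there. The height $h$
cannot be sent to zero, because the two singularities need not coincide. We choose
it in terms of the unknown difference of the potentials.

\begin{proof}
Take $x_0=0$. Objects belonging to $q_j$ carry the index $j$. Below, $t>0$ is
sufficiently small, and constants do not depend on $t$.

\smallskip
\emph{Step 1. Derivatives at the boundary.}
The matched solutions have the same values $\xi=y(0)$ and $y'(0)$. By
Proposition~\ref{prop_weyl}, $\xi\to0$ and $w_j(0)\to0$ as $\eta\uparrow0$. So the
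two polynomials $b(0,\xi)$ differ by $o(\xi^k)$, and hence they are equal. By the
last statement of Lemma~\ref{lem_normal}, $\q_1(0)=\q_2(0)$. It also follows that
matched solutions have the same value of $w(0)$.

Define
\[
D=R_1-R_2,\qquad \Delta(x)=\int_0^xD\,ds,\qquad N(x)=\sup_{[0,x]}|\Delta| .
\]
The form of $R$ gives $|\q_1-\q_2|\le K|\Delta|+K\int_0^x|\q_1-\q_2|\,ds$. By
Gronwall's inequality,
\begin{equation}\label{qN}
|\q_1(x)-\q_2(x)|\le KN(x).
\end{equation}
It remains to show that $N$ vanishes near zero.

Fix $t$ with $N(t)>0$. Until the end of Step 5 we abbreviate
\[
N=N(t)\le Kt,\qquad h=tN .
\]
Consider the path
\[
\mathcal P=\{2te^{i\vartheta}:0\le\vartheta\le\pi/2\}\cup\{is:h\le s\le2t\}.
\]
For $\xi\in\mathcal P$ and $0\le x\le t$, put
\[
\hat y(x)=\xi+x-t,\qquad r(x)=|\xi|+t-x .
\]
Then $\Im\hat y\ge0$, $r/3\le|\hat y|\le r$ and $h\le r\le3t$. In particular, the
closed disc of radius $r/6$ about $\hat y$ avoids the branch cut, and all of its
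points have modulus comparable to $r$.

\smallskip
\emph{Step 2. The first solution.}
For $\xi\in\mathcal P$, solve the system \eqref{sys} for $q_1$ backward from $x=t$,
with
\[
y_1(t)=\xi,\qquad H_1(t)=\HH_1(t,\xi).
\]
As long as $|w_1|\le1$ and $|y_1-\hat y|\le r/12$, equations \eqref{Heq} and
\eqref{almostreal} give $|H_1|\le K$. From \eqref{sys} and \eqref{Hdef} we then get
\begin{equation}\label{first}
|y_1'-1|\le Kr^2,\qquad |y_1-\hat y|\le Kr^3,\qquad |w_1|\le Kr^\sigma\ell(r).
\end{equation}
For small $t$ these bounds improve the two assumptions, which hold at $x=t$. So
the solution exists on $[0,t]$ and satisfies \eqref{first} there.

\smallskip
\emph{Step 3. The second solution.}
Solve the system for $q_2$ forward from $x=0$, with $(y_2,w_2)(0)=(y_1,w_1)(0)$.
Set
\[
z=y_1-y_2,\qquad \omega=w_1-w_2-\Delta .
\]
Both functions vanish at zero. Consider an interval $[0,x_1]\subset[0,t]$ on which
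$|z|\le t^2N$ and $|w_2|\le2$. Since $t^2N=th\le tr$, the point $y_2$ lies in the
disc of radius $r/6$ about $\hat y$. Subtracting the two systems and using
\eqref{qN}, we obtain
\begin{align*}
|z'|&\le K\big(r|z|+r^2|\omega|+r^2N\big),\\
\Big|\omega'-\sigma\frac{y_1'}{y_1}\omega\Big|
&\le K\Big(r|\omega|+\frac Nr+\frac{|z|}{r^2}\Big).
\end{align*}
Gronwall's inequality for $y_1^{-\sigma}\omega$ gives
\[
|\omega(x)|\le Kr(x)^\sigma\int_0^x\big(Nr^{-1-\sigma}+t^2Nr^{-2-\sigma}\big)\,ds
\le KN\Big(1+\frac{t^2}{r(x)}\Big).
\]
It follows that $|z'|\le Kt^2N$. Thus
\begin{equation}\label{second}
|y_1-y_2|\le Kt^3N,\qquad |w_1-w_2|\le KN(1+t^2/r)\le K(N+t),
\end{equation}
where the last inequality uses $r\ge tN$. For small $t$ this improves both
assumptions. So the second solution exists on $[0,t]$ and satisfies
\eqref{second} there.

\smallskip
\emph{Step 4. Analytic continuation.}
We have $|y_2(t)-\xi|\le t|\xi|$, so $y_2(t)$ belongs to the domain of
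$\HH_2(t,\cdot)$. By holomorphic dependence on initial values, the function
\[
\mathcal Z(\xi)=H_2(t)-\HH_2(t,y_2(t))
\]
is holomorphic in a connected neighborhood of $\mathcal P$.

We claim that $\mathcal Z$ vanishes for real $\xi$ near $2t$. Fix $\bar\eta<0$,
independently of $t$, so that for $\eta\in[\bar\eta,0)$ the solutions
$u_1(\cdot,\eta)$ and $u_2(\cdot,\tau(\eta))$ are matched and both satisfy
\eqref{graph}. In the first family, for small $t$, we have $y(t)<3t/2$ when
$\eta=0$, and $y(t)\ge y(0)>3t$ when $\eta=\bar\eta$. Hence every real $\xi$ near
$2t$ equals $y(t)$ for some $\eta\in(\bar\eta,0)$. By \eqref{graph}, the solution
of Step 2 then corresponds to $u_1(\cdot,\eta)$. By Step 1, the solution of Step 3
corresponds to $u_2(\cdot,\tau(\eta))$. So $\mathcal Z(\xi)=0$, by \eqref{graph}
for the second family.

It follows that $\mathcal Z=0$ on $\mathcal P$. From now on let $\xi=ih$. Applying
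\eqref{almostreal} to both families, we conclude that
\begin{equation}\label{imsmall}
|\Im H_1(t)|+|\Im H_2(t)|\le Kh\,\ell(h).
\end{equation}

\smallskip
\emph{Step 5. The weighted integral.}
Write $X\approx X'$ if $|X-X'|\le K(N+h\ell(h))$. Subtract the equations
\eqref{Heq} for the two solutions, and recall that
$y_1^2A(y_1,w_1,\q_1)=y_1'-1$. By \eqref{qN} and \eqref{second},
\[
H_2'-H_1'=D'F(y_1)+D\,y_1^{-\sigma}(y_1'-1)+O\big(N+t^2Nr^{-\sigma}\big).
\]
Moreover, $H_2(0)-H_1(0)=D(0)F(y_1(0))$ and $\int_0^tr^{-\sigma}dx\le K\ell(h)$. We
integrate over $[0,t]$, and integrate by parts in the first term. This yields
\begin{equation}\label{weighted}
H_2(t)-H_1(t)\approx D(t)F(ih)-\int_0^tD\,y_1^{-\sigma}\,dx .
\end{equation}

The function $e=y_1^{-\sigma}-\hat y^{-\sigma}$ vanishes at $t$, and
$|e'|\le Kr^{1-\sigma}\le K$ by \eqref{first}. Hence
$\int_0^tDe\,dx=-\int_0^t\Delta e'\,dx\approx0$, and we may replace $y_1$ by
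$\hat y$ in \eqref{weighted}. Another integration by parts gives
\[
H_2(t)-H_1(t)\approx J(h),\qquad
J(s)=D(0)F(-t+is)+\int_0^tD'(x)F(x-t+is)\,dx .
\]
For $0<s\le h$ we have $|J'(s)|\le K(t^{-\sigma}+\ell(s))$. As $ht^{-\sigma}\le N$,
it follows that $J(h)\approx J(0)$. Negative numbers have argument $\pi$, so
\[
\Im J(0)=\mathcal A(t):=
\begin{cases}
\displaystyle\sin(\pi\sigma)\int_0^t\frac{D(x)}{(t-x)^\sigma}\,dx
&\text{if }\sigma<1,\\[2ex]
\pi D(t)&\text{if }\sigma=1 .
\end{cases}
\]
We also have $h\ell(h)\le KN\ell(N)$, because $t\ell(t)$ is bounded. Together with
\eqref{imsmall}, this proves that
\begin{equation}\label{volterra}
|\mathcal A(t)|\le KN(t)\,\ell(N(t)).
\end{equation}

\smallskip
\emph{Step 6. Conclusion.}
If $N(t)=0$, then $D=0$ on $[0,t]$ and $\mathcal A(t)=0$. So \eqref{volterra} holds
for all small $t>0$, with the convention $0\cdot\ell(0)=0$.

If $\sigma<1$, Abel's inversion formula gives
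\[
\Delta(t)=\frac1\pi\int_0^t(t-s)^{\sigma-1}\mathcal A(s)\,ds .
\]
Hence $N(t)\le Kt^\sigma N(t)$, and $N$ vanishes near zero. If $\sigma=1$, then
\[
N(t)\le K\int_0^tN(s)\big(1+|\log N(s)|\big)\,ds,
\]
and $N$ vanishes near zero by Osgood's lemma. In both cases \eqref{qN} finishes
the proof.
\end{proof}

\section{Proof of Theorem 1}\label{sec_t1}

Equivalent triples have the same function $\Lambda$. Conversely, by
Sections~\ref{sec_direct} and \ref{sec_lin}, either hypothesis of the theorem
implies that $\Lambda_1=\Lambda_2$ on $(0,\infty)$. We pass to the normalized
equations and omit the tildes.

First we check that for each $x_0\in[0,L)$, the solutions $u(\cdot,\beta_*+\eta)$
of Proposition~\ref{prop_direct} form a blow-up family at $x_0$. Only the last
condition of Definition~\ref{def_family} needs proof. The function
$\chi=\partial_\beta u(\cdot,\beta_*)/\psi$ is positive and decreasing, and it
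solves \eqref{mono} with $c=p\kappa y^{-2}$. By Lemma~\ref{lem_real},
\[
(\psi^2\chi')'\ge K^{-1}(x-x_0)^{-2}\qquad\text{near }x_0 .
\]
Two integrations show that $\chi$ is unbounded, as required.

Taking $x_0=0$, we see that \eqref{asym} holds for both of the original
equations. So $G_1=G_2$, and by \eqref{data} the normalized equations also have
the same function $\Lambda$.

Let $x_0$ be the largest number in $[0,\min(L_1,L_2)]$ such that $q_1=q_2$ on
$[0,x_0)$. The two solutions with $u_j(0)=s$ and $u_j(L_j)=0$ have the same Cauchy
data at zero, so they agree on $[0,x_0]$.

Suppose that $x_0<\min(L_1,L_2)$. Then $\Lambda_1^{x_0}=\Lambda_2^{x_0}$ on an
interval, and by analyticity on all of $(0,\infty)$. Define $\tau(\eta)$ by
\[
u_1(x_0,\beta_{*,1}+\eta)=u_2(x_0,\beta_{*,2}+\tau(\eta)).
\]
These two solutions have the same Cauchy data at $x_0$, and
Proposition~\ref{prop_direct} shows that $\tau(\eta)\uparrow0$ as $\eta\uparrow0$.
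Proposition~\ref{prop_local} now contradicts the choice of $x_0$.

Hence $x_0=\min(L_1,L_2)$. One of the two solutions vanishes at this point, so
both do. As $u_j>0$ on $[0,L_j)$, we get $L_1=L_2$. The triples are therefore
equivalent, by Section~\ref{sec_red}. \qed

\section{Proof of Theorem 2}\label{sec_t2}

We again pass to the normalized equations and omit the tildes. Let
$u_j(\cdot,\dd)$ be the normalized solution that corresponds to the original Cauchy
data $\dd\in\R^2$ at the right end point. Its Cauchy data at $L_j$ are an
invertible linear function of $\dd$. Without (iii) there is no monotonicity, and
we use the second parameter to find blow-up families.

\begin{lemma}\label{lem_two}
Let $0\le x_0\le\min(L_1,L_2)$ with $x_0<\max(L_1,L_2)$. Let $P_1,P_2$ be lower
triangular matrices with positive diagonal entries, and suppose that
\begin{equation}\label{match}
P_1\begin{pmatrix}u_1(x_0,\dd)\\u_1'(x_0,\dd)\end{pmatrix}
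=P_2\begin{pmatrix}u_2(x_0,\dd)\\u_2'(x_0,\dd)\end{pmatrix}
\end{equation}
for small $\dd$. Then $x_0<\min(L_1,L_2)$. Moreover, there are $\dd_*,\ee\in\R^2$
such that $u_j(\cdot,\dd_*+\eta\ee)$, $j=1,2$, are blow-up families at $x_0$ that
satisfy \eqref{match} for small $\eta<0$.
\end{lemma}

\begin{proof}
Let $\Omega_j$ be the open set of those $\dd$ for which $u_j(\cdot,\dd)$ exists on
$[x_0,L_j]$. If $x_0<L_j$, then $\Omega_j\ne\R^2$. Indeed, by (a) and (b) in
Section~\ref{sec_direct}, a solution with $u(L_j)$ very large and $u'(L_j)<0$
cannot reach $x_0$. So there is a largest open disc
$\mathbb D\subset\Omega_1\cap\Omega_2$ centered at the origin. Since $p$ is an
integer, \eqref{match} holds on $\mathbb D$ by analyticity.

Some $\dd_*\in\partial\mathbb D$ lies outside one of the two sets, say outside
$\Omega_1$. Then $x_0<L_1$. For $\dd\in\mathbb D$, the solutions $u_1(\cdot,\dd)$
obey the upper bound (b). If $p$ is odd, their negatives obey it too. If $p$ is
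even, then $u_1''\ge-K$, so they are uniformly bounded below. Hence
$u_1(\cdot,\dd_*)$ exists on $(x_0,L_1]$ and is unbounded near $x_0$. Replacing
$\dd_*$ by $-\dd_*$ if necessary when $p$ is odd, we may assume that it blows up at
$x_0$.

By (a), $u_1(x_0,\dd)\to+\infty$ as $\dd\to\dd_*$ in $\mathbb D$. By \eqref{match},
the same holds for $u_2$, so $\dd_*\notin\Omega_2$. As before, $x_0<L_2$, and
$u_2(\cdot,\dd_*)$ exists on $(x_0,L_2]$ and is unbounded. It is bounded below. For
even $p$ this was shown above, and for odd $p$ it follows from (a) applied to
$-u_2$. So it blows up at $x_0$ as well.

The derivative of $u_j$ at $\dd_*$ in a direction $\ee$ solves
$v''=(q_j+p\kappa y_j^{-2})v$, and every solution of this equation arises in this
way. By Lemma~\ref{lem_real}, the coefficient is at least $\kappa(x-x_0)^{-2}$ on
some interval $(x_0,x_1]$. The solution with $v(x_1)=1$ and $v'(x_1)=0$ is then
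unbounded. Thus, for each $j$, the directions that give a bounded $v$ lie on a
line. Choose $\ee$ outside these two lines, with $\ee\cdot\dd_*>0$. Then
$\dd_*+\eta\ee\in\mathbb D$ for small $\eta<0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
A Liouville transformation as in the statement preserves Cauchy data at both end
points, so it preserves $T$. Conversely, suppose that the Taylor series agree.
Then $T_1=T_2$ near the origin by Section~\ref{sec_lin}.

By \eqref{data}, Lemma~\ref{lem_two} applies with $x_0=0$ and $P_j=G_j$. Formula
\eqref{asym} for the resulting families gives $G_1=G_2$. So for small $\dd$, the
normalized solutions $u_1(\cdot,\dd)$ and $u_2(\cdot,\dd)$ have the same Cauchy data
at zero.

Let $x_0$ be the largest number in $[0,\min(L_1,L_2)]$ such that $q_1=q_2$ on
$[0,x_0)$. Then \eqref{match} holds at $x_0$ with $P_1=P_2=I$. If
$x_0<\max(L_1,L_2)$, then Lemma~\ref{lem_two} and Proposition~\ref{prop_local},
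with $\tau(\eta)=\eta$, show that the potentials agree beyond $x_0$. This is a
contradiction. Hence $x_0=L_1=L_2$, and the original triples are equivalent
through some $\phi$, by Section~\ref{sec_red}.

Return now to the original equations, and put $\mu=(\phi')^{-1/2}$. For small
$\dd=(d_1,d_2)$, the functions $u_1$ and $\mu\,(u_2\circ\phi)$ solve the same
equation with the same Cauchy data at zero, so they coincide. Comparing their
Cauchy data at $L_1$ gives
\[
(d_1,d_2)=\big(\mu(L_1)d_1,\ \mu'(L_1)d_1+\mu(L_1)^{-1}d_2\big).
\]
Therefore $\mu(L_1)=1$ and $\mu'(L_1)=0$, that is, $\phi'(L_1)=1$ and
$\phi''(L_1)=0$.
\end{proof}

\end{document}
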